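\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ass}{General Assumptions}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Harmonic morphisms for $p$-Laplace type equations\\
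and mappings of bounded length distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
We determine the continuous mappings from a domain in $\R^n$ to $\R^n$ which
pull back the solutions of one $p$-Laplace type equation with measurable
coefficients to solutions of another, when $p>n-1$ and $p\ne n$. The
nonconstant ones are exactly the mappings of bounded length distortion for which
the second operator is a constant multiple of the pullback of the first. No
regularity, discreteness or orientation is assumed. For these exponents, and
thus for all $p\ne2$ in the plane, this solves the characterization problem for
the harmonic morphisms of Heinonen, Kilpel\"ainen and Martio. The same
characterization is obtained for light mappings whenever $p\notin\{2,n\}$. It
follows that such an operator is determined by its local solutions, up to a
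constant factor. Both statements fail for $p=2$.}

\section{Introduction}

This paper is about the changes of variables that are available in nonlinear
potential theory. Let $\Om\subset\R^n$ be a domain, $n\ge2$ and $1<p<\infty$.
Let $\A$ and $\A^*$ be operators of $p$-Laplace type with measurable
coefficients on $\R^n$ and $\Om$, respectively, see Section~\ref{sect-prelim}.
A continuous weak solution of
\[
   \Div\A(x,\nabla u)=0
\]
is called \emph{$\A$-harmonic}. Following
Heinonen--Kilpel\"ainen--Martio~\cite{HKMmor}, a continuous mapping
$f:\Om\to\R^n$ is an \emph{$(\A^*,\A)$-harmonic morphism} if $u\circ f$ is
$\A^*$-harmonic in $f^{-1}(O)$ whenever $u$ is $\A$-harmonic in an open set $O$.
The problem is to describe these mappings.

We say that $f$ has \emph{bounded length distortion}, or is \emph{$L$-BLD}, if
it is locally Lipschitz, its Jacobian $J_f$ has the same sign a.e., and
\[
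   |\xi|/L\le|Df(x)\xi|\le L|\xi|
   \quad\text{for a.e.\ }x\in\Om\text{ and all }\xi\in\R^n.
\]
The \emph{pullback} of $\A$ is then
\[
   f^\#\A(x,\xi)=|J_f(x)|\,Df(x)^{-1}\A\bigl(f(x),Df(x)^{-T}\xi\bigr).
\]
The examples below indicate what can be expected.

\begin{example}\label{ex-intro}
(a) Every BLD mapping $f$ is an $(f^\#\A,\A)$-harmonic morphism, by
Martio--V\"ais\"al\"a~\cite{MV}. This includes bi-Lipschitz mappings, and also
branched ones such as $(r,\theta,z)\mapsto(r,2\theta,z)$ in cylindrical
coordinates.

(b) When $p=n$, all quasiregular mappings are harmonic morphisms, see
Reshetnyak~\cite{Re}. This exponent is therefore different from the others.

(c) The projection $\R^{n+1}\to\R^n$ preserves $p$-harmonic functions, and its
fibres are lines. So any proof that harmonic morphisms have discrete fibres has
to use that the two dimensions are equal.
\end{example}

Our main result says that there are no other examples than those in (a).

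\begin{thm}\label{thm-main}
Assume that $p>n-1$ and $p\ne n$. Let $f:\Om\to\R^n$ be continuous and
nonconstant. Then the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $f$ is an $(\A^*,\A)$-harmonic morphism.
\item[\textup{(b)}] $f$ is BLD, and there is a constant $\kappa>0$ such that
\[
   \A^*(x,\xi)=\kappa f^\#\A(x,\xi)
   \quad\text{for a.e.\ }x\in\Om\text{ and all }\xi\in\R^n.
\]
\end{enumerate}
In this case $f$ is discrete and open, and $\kappa^{1/(n-p)}f$ is $L$-BLD with
$L$ depending only on $n$, $p$ and the structure constant of $\A$ and $\A^*$.
\end{thm}

For smaller exponents we need $f$ to be \emph{light}, i.e.\ that its fibres
$f^{-1}(y)$ are totally disconnected.

\begin{thm}\label{thm-light}
For light mappings $f$, Theorem~\ref{thm-main} holds for every $1<p<\infty$ with
$p\notin\{2,n\}$.
\end{thm}

We do not know if nonconstant harmonic morphisms are automatically light when
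$p\le n-1$. Taking $f$ to be the identity gives the following uniqueness result.

\begin{cor}\label{cor-unique}
Let $p\notin\{2,n\}$, and let $\A_1$ and $\A_2$ be operators of $p$-Laplace type
on $\Om$. If every $\A_1$-harmonic function in an open subset of $\Om$ is
$\A_2$-harmonic, then $\A_2=\kappa\A_1$ for some constant $\kappa>0$.
\end{cor}

Example~\ref{ex-p=2} shows that $p=2$ must be excluded from both
Theorem~\ref{thm-light} and Corollary~\ref{cor-unique}.

Harmonic morphisms were introduced into axiomatic potential theory by
Constantinescu--Cornea~\cite{CC}. On Riemannian manifolds, they were identified
with the horizontally conformal harmonic maps by Fuglede~\cite{Fu} and
Ishihara~\cite{Is}, and Loubeau~\cite{Lo} extended this to smooth morphisms for
the $p$-Laplacian. These proofs test the mapping with solutions having
prescribed derivatives at a point, which are not available for measurable
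coefficients.

The closest earlier work is~\cite{HKMmor}, where the problem was posed in the
present generality. There, sense-preserving harmonic morphisms are shown to be
quasiregular when $p=n$, and BLD on compact subsets when $1<p<n$. To our
knowledge, it has remained open what the harmonic morphisms are for $p>n$, and
whether the orientation assumption is needed for $p<n$. Theorem~\ref{thm-main}
answers the first question, and the second one when $p>n-1$. The global bound on
the distortion and the identification of $\A^*$ also appear to be new. No
results from~\cite{HKMmor} are used below.

The proof has two main steps. The pullback of a fundamental solution with pole
$y$ has a Riesz measure on the fibre $f^{-1}(y)$. We first show that its mass on
each sheet of $f$ depends neither on $y$ nor on the choice of the fundamental
solution. This gives every sheet a positive weight. We then show that the weight
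is a constant multiple of the topological degree, which forces discreteness and
a fixed orientation at the same time.

Sections~\ref{sect-prelim} and~\ref{sect-poles} contain the potential theory
that we need, and Section~\ref{sect-morph} the basic estimates for harmonic
morphisms. The weights are constructed in Section~\ref{sect-weight}.
Discreteness for $p>n$ is proved in Section~\ref{sect-discrete}, and the results
stated above in Section~\ref{sect-light}. The case $p=2$ is discussed in
Section~\ref{sect-example}.

\section{Notation and preliminaries}\label{sect-prelim}

An \emph{operator of $p$-Laplace type} is a mapping $\A(x,\xi)\in\R^n$,
measurable in $x$ and continuous in $\xi$, such that for a.e.\ $x$, all
$\xi\ne\xi'$ and all $t\ne0$,
\begin{gather*}
 \A(x,\xi)\cdot\xi\ge|\xi|^p/\Lambda,\qquad
 |\A(x,\xi)|\le\Lambda|\xi|^{p-1},\\
 (\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')>0,\qquad
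 \A(x,t\xi)=t|t|^{p-2}\A(x,\xi).
\end{gather*}

\begin{ass}
Except in Section~\ref{sect-example}, $n\ge2$, $1<p<\infty$ and
$p\notin\{2,n\}$. The operators $\A$ and $\A^*$ have the same structure constant
$\Lambda$, and
\[
   \ga=\frac{p-n}{p-1}.
\]
\end{ass}

The constants implicit in $\lesssim$ and $\simeq$ depend only on $n$, $p$ and
$\Lambda$. Balls are open, and $tB$ is the concentric dilate of $B$. We omit
$\A$ from words such as ``superharmonic''. Everything in this section and the
next applies to $\A^*$ as well.

The basic theory can be found in Heinonen--Kilpel\"ainen--Martio~\cite{HKM}.
Superharmonicity is a local property, preserved by minima. Locally bounded
superharmonic functions belong to $W^{1,p}_{\rm loc}$, and for $p>n$ all
superharmonic functions are finite and continuous. For $p<n$, the set where a
superharmonic function is infinite has Hausdorff dimension at most $n-p$.

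A superharmonic function $u$ has a \emph{Riesz measure}
$\mu[u]=-\Div\A(x,\nabla u)\ge0$, and is harmonic outside its support. We put
$\mu[-u]=-\mu[u]$, and write $\mu^*$ for Riesz measures with respect to $\A^*$.
Testing with cutoff functions shows that
\begin{equation}\label{eq-mass}
   \mu[u](K)=\mu[v](K)
   \quad\text{if $u=v$ outside a compact subset $K$ of their domain},
\end{equation}
and, by the Caccioppoli inequality, that
\begin{equation}\label{eq-cacc}
   \mu[u](B)\lesssim r^{n-p}\Bigl(\osc_{2B}u\Bigr)^{p-1},
   \qquad B=B(x,r).
\end{equation}

\begin{thm}\label{thm-conv}
Let $u_j\ge0$ be superharmonic in a domain.
\begin{enumerate}
\item[\textup{(a)}] If $p<n$, then a subsequence converges a.e.\ to a function
which is superharmonic or identically $\infty$.
\item[\textup{(b)}] If $u_j$ converges to a superharmonic function $u$, a.e.\
when $p<n$ and locally uniformly when $p>n$, then $\mu[u_j]\to\mu[u]$ weakly.
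\end{enumerate}
\end{thm}

Part (a) is from Kilpel\"ainen--Mal\'y~\cite[Theorem~1.17]{KM92}, and (b) for
$p<n$ is due to Trudinger--Wang~\cite{TW}. For $p>n$, part (b) is the usual
consequence of strict monotonicity, obtained by testing with a cutoff function
times $u_j-u$.

\begin{thm}\label{thm-wolff}
\textup{(Kilpel\"ainen--Mal\'y~\cite[Theorem~1.6]{KM94})}
Let $p<n$, and let $u\ge0$ be superharmonic in $B(x,3r)$. Then
$W(x,r)\lesssim u(x)\lesssim\inf_{B(x,r)}u+W(x,2r)$, where
\[
   W(x,r)=\int_0^r\bigl(t^{p-n}\mu[u](B(x,t))\bigr)^{1/(p-1)}\,\frac{dt}{t}.
\]
\end{thm}

A standard consequence, via the weak type estimate for the maximal function of
$\mu[u]$, is that if $p<n$ and $u\ge0$ is superharmonic in $50B$, then
\begin{equation}\label{eq-weak}
   |\{x\in B:u(x)>t\}|\lesssim|B|\Bigl(t^{-1}\inf_Bu\Bigr)^{n(p-1)/(n-p)}.
\end{equation}

If $D$ is a ball and $\sigma\in W^{-1,p'}(D)$, then $u_\sigma$ denotes the
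unique solution of $-\Div\A(x,\nabla u)=\sigma$ in $W^{1,p}_0(D)$. It satisfies
$\|\nabla u_\sigma\|_p^{p-1}\le C\|\sigma\|$. By Minty's monotonicity argument,
$\sigma\mapsto u_\sigma$ is continuous from $W^{-1,p'}(D)$ to $L^p(D)$.

The assumption $p\ne2$ enters only through the next lemma. It is a variant of
the fact that null Lagrangians of a scalar function are affine in the gradient,
cf.\ Ball--Currie--Olver~\cite{BCO}.

\begin{lem}\label{lem-null}
Let $F:D\times\R^n\to\R$ be measurable in $x$ and continuous in $\xi$, with
$F(x,t\xi)=t|t|^{p-2}F(x,\xi)$ and $|F(x,\xi)|\le b(x)|\xi|^{p-1}$, where
$b\in L^1(D)$. If $\int_DF(x,\nabla\phi)\,dx=0$ for every Lipschitz function
$\phi$ with compact support in $D$, then $F(x,\cdot\,)=0$ for a.e.\ $x$.
\end{lem}

\begin{proof}
Let $s$ be a periodic function with slope $1$ on two thirds of its period and
slope $-2$ on the rest. Take $\phi=\eps\eta(x)s(x\cdot\xi/\eps)$, where
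$\xi\ne0$ and $0\le\eta\in C_c^\infty(D)$. Letting $\eps\to0$ gives
\[
   \frac{2-2^{p-1}}{3}\int_D\eta^{p-1}F(x,\xi)\,dx=0.
\]
Since $p\ne2$ and $\eta$ is arbitrary, $F(\,\cdot\,,\xi)=0$ a.e. It remains to
let $\xi$ run through a countable dense set.
\end{proof}

\section{Poles and approximation}\label{sect-poles}

\begin{deff}
A \emph{pole function at $y$ of mass $a>0$} is a superharmonic function $u$ in a
neighbourhood of $y$ with $\mu[u]=a\delta_y$. For an open set $O$, let $\Sp(O)$
consist of the superharmonic functions in $O$ which near each point are either
finite and continuous, or pole functions.
\end{deff}

The next two lemmas are versions of Serrin's estimates~\cite{Se} for isolated
singularities. We include proofs, since we need $p>n$ and Riesz measures that
are not concentrated at one point.

\begin{lem}\label{lem-sub}
Let $p>n$, let $v\ge0$ be subharmonic in $B(x,2r)$, and put $\sigma=-\mu[v]$.
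Then
\begin{equation}\label{eq-harnack}
   \sup_{B(x,r)}v\lesssim\inf_{B(x,r)}v
   +\bigl(r^{p-n}\sigma(B(x,2r))\bigr)^{1/(p-1)}.
\end{equation}
If $v(x)=0$ and $a:=\sigma(\{x\})>0$, then $v(z)\simeq a^{1/(p-1)}|z-x|^\ga$ for
$z$ near $x$.
\end{lem}

\begin{proof}
Let $k$ be any number larger than the last term in \eqref{eq-harnack}, and let
$\eta$ be a cutoff function for $B(x,r)$ in $B(x,2r)$. Testing with
$\eta^p(v+k)^{1-p}$ gives
\[
   \int_{B(x,r)}|\nabla\log(v+k)|^p\,dz
   \lesssim r^{n-p}+k^{1-p}\sigma(B(x,2r))\lesssim r^{n-p}.
\]
Morrey's inequality now yields \eqref{eq-harnack}.

For the second part, \eqref{eq-cacc}, \eqref{eq-harnack} and the maximum
principle show that $\max_{\partial B(x,\rho)}v\simeq a^{1/(p-1)}\rho^\ga$ for
small $\rho$. Cover this sphere by boundedly many balls of radius $\rho/4$ with
centres on it. Their doubles avoid $x$, so their $\sigma$-measure is $o(1)$ as
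$\rho\to0$. The sphere is connected, and repeated use of \eqref{eq-harnack}
gives
\[
   \max_{\partial B(x,\rho)}v\lesssim\min_{\partial B(x,\rho)}v+o(\rho^\ga).
   \qedhere
\]
\end{proof}

\begin{lem}\label{lem-pole}
If $u$ is a pole function at $y$ of mass $a$, then for $z$ near $y$,
\[
   a^{1/(p-1)}|z-y|^\ga\simeq
   \begin{cases}u(z),&\text{if }p<n,\\ u(y)-u(z),&\text{if }p>n.\end{cases}
\]
\end{lem}

\begin{proof}
For $p<n$ this follows from Theorem~\ref{thm-wolff}. Let $p>n$ and $v=u(y)-u$.
Then $v_+$ is subharmonic. So is $v_-$, being the limit as $\eps\to0$ of the
functions $\max\{-v,\eps\}$, which are constant near $y$. Since
$\mu[v]=\mu[v_+]-\mu[v_-]$, the measure $-\mu[v_+]$ has an atom at $y$. By
Lemma~\ref{lem-sub}, $v_+>0$ in a punctured neighbourhood of $y$. Thus $v\ge0$
near $y$, and Lemma~\ref{lem-sub} applies to $v$ itself.
\end{proof}

For each $y\in\R^n$ we fix a \emph{fundamental solution} $G_y$, i.e.\ a pole
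function of mass $1$ defined in all of $\R^n$ and such that
\begin{equation}\label{eq-G}
   \sgn(n-p)\,G_y(z)\simeq|z-y|^\ga,\qquad z\in\R^n.
\end{equation}
It is obtained in the usual way, as a subsequential limit of the Green functions
of $B(y,j)$. When $p>n$ one first subtracts their values at $y$.

\begin{lem}\label{lem-approx}
Let $u$ be finite, continuous and superharmonic near $y$. Then in some ball
centred at $y$ there are superharmonic functions $u_j$, uniformly bounded from
below and with finitely supported Riesz measures, such that $u_j\to u$. The
convergence is uniform if $p>n$, and a.e.\ if $p<n$.
\end{lem}

\begin{proof}
Let $B$ be a small ball centred at $y$.

\emph{Case} 1. $p>n$. Let $F_j\subset B$ be increasing finite sets with dense
union. Let $u_j$ be harmonic in $B\setminus F_j$ and equal to $u$ on
$F_j\cup\partial B$. Then $u_j\le u$. If a harmonic function lies below $u_j$ on
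the boundary of a subdomain, then it lies below $u$ inside. It is thus below
$u_j$ on $F_j$, and hence in the whole subdomain. So $u_j$ is superharmonic.
Moreover $\|\nabla u_j\|_p\lesssim\|\nabla u\|_p$. Therefore the $u_j$ are
equicontinuous, and $u_j\to u$ uniformly.

\emph{Case} 2. $p<n$. After adding a constant, $u\ge1$ in $B$. Replace $u$ by
its minimum with a large multiple of the capacitary potential of
$\frac12\overline B$ in $B$. This does not change $u$ in $\frac12B$. Now
$u\in W^{1,p}_0(B)$ is bounded, and $\mu[u]$ has compact support in $B$.

Let $\mu_j\to\mu[u]$ weakly, where the $\mu_j$ have finite supports within a
fixed compact subset of $B$. The construction in~\cite[Theorem~2.4]{KM92} gives
superharmonic functions $u_j\ge0$ with $\mu[u_j]=\mu_j$, vanishing continuously
on $\partial B$, such that $\min\{u_j,k\}\in W^{1,p}_0(B)$ has $p$-energy at
most $Ck$ for every $k>0$. By Theorem~\ref{thm-conv} and the comparison
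principle near $\partial B$, a subsequence converges a.e.\ to a superharmonic
function $\hat u$ with the same boundary behaviour and energy bounds, and with
$\mu[\hat u]=\mu[u]$. Since $u$ is bounded, the two inequalities in
Theorem~\ref{thm-wolff} show that $\hat u$ is locally bounded, and thus bounded.
Hence $\hat u\in W^{1,p}_0(B)$, and $\hat u=u$ by uniqueness.
\end{proof}

\section{Harmonic morphisms and their fibres}\label{sect-morph}

\begin{ass}
In Sections~\ref{sect-morph}--\ref{sect-light}, $f:\Om\to\R^n$ is a nonconstant
$(\A^*,\A)$-harmonic morphism, unless something else is said.
\end{ass}

\begin{lem}\label{lem-pullback}
If $u\in\Sp(O)$, then $u\circ f$ is $\A^*$-superharmonic in $f^{-1}(O)$. If
$u_j\to u$ as in Lemma~\ref{lem-approx}, then
$\mu^*[u_j\circ f]\to\mu^*[u\circ f]$ weakly. If $p<n$, then every fibre of $f$
has Hausdorff dimension at most $n-p$.
\end{lem}

\begin{proof}
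Let first $u$ be a pole function at $y$. By Lemma~\ref{lem-pole}, we may assume
that $u<u(y)$ outside $y$. For $k<u(y)$, the function $\min\{u,k\}\circ f$ is
locally either constant, or the minimum of a constant and an $\A^*$-harmonic
function. Letting $k\nearrow u(y)$ shows that, in each component, $u\circ f$ is
superharmonic or identically $\infty$. The latter is impossible for $G_y\circ f$
in $\Om$, since $f$ is nonconstant. For $p<n$ this gives the dimension bound,
which in turn rules out the value $\infty$ on open sets for all $u$.

Next let $u$ be continuous and $u_j\to u$ as in Lemma~\ref{lem-approx}. The
functions $u_j\circ f$ are superharmonic by the above. If $p>n$, they converge
uniformly to $u\circ f$, and we are done by Theorem~\ref{thm-conv}.

If $p<n$, let $50B\Subset\Om$. By \eqref{eq-G},
$\inf_BG_y\circ f\lesssim(\diam f(B))^\ga<\infty$ for all $y$. Applying
\eqref{eq-weak} to $G_y\circ f$ with $t\simeq\rho^\ga$, we get
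\[
   |B\cap f^{-1}(B(y,\rho))|\le C\rho^n,
\]
with $C$ independent of $y$ and $\rho$. Hence preimages of null sets are null
sets, and $u_j\circ f\to u\circ f$ a.e. By Theorem~\ref{thm-conv}\,(a), the
continuous function $u\circ f$ agrees a.e., and thus everywhere, with a
superharmonic function. Part (b) of that theorem gives the weak convergence.
\end{proof}

We put
\[
   \mu_y=\mu^*[G_y\circ f]\quad\text{and}\quad\om(x)=\mu_{f(x)}(\{x\}).
\]
The measure $\mu_y$ is supported in $f^{-1}(y)$. Its atoms govern the stretching
of $f$.

\begin{lem}\label{lem-omega}
Assume that $\om(x)>0$. If $p<n$, assume also that $x$ is isolated in its fibre.
Then
\begin{equation}\label{eq-stretch}
   |f(z)-f(x)|\simeq\om(x)^{1/(p-n)}|z-x|\quad\text{for $z$ near $x$}.
\end{equation}
If $p>n$, then $f$ is locally Lipschitz, and for every $x\in\Om$,
\begin{equation}\label{eq-omega}
   \om(x)\simeq\Bigl(\limsup_{z\to x}\frac{|f(z)-f(x)|}{|z-x|}\Bigr)^{p-n}
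   \quad\text{and}\quad
   \limsup_{z\to x}\om(z)\lesssim\om(x).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq-G}, $|G_y\circ f|\simeq|f-y|^\ga$. So \eqref{eq-stretch} follows
from Lemma~\ref{lem-pole} if $p<n$, and from Lemma~\ref{lem-sub} if $p>n$.

Let $p>n$ and $B=B(x,r)$ with $2B\Subset\Om$. Then \eqref{eq-harnack} and
\eqref{eq-cacc} give
\[
   \Bigl(\frac{\diam f(B)}{r}\Bigr)^{p-n}\lesssim\mu_{f(x)}(2B)
   \quad\text{and}\quad
   \sup_y\mu_y(B)\lesssim\Bigl(\frac{\diam f(2B)}{r}\Bigr)^{p-n}.
\]
The second inequality, used for a fixed ball, bounds the right-hand side of the
first one locally uniformly. Thus $f$ is locally Lipschitz. Combining the two
inequalities and letting $r\to0$ yields \eqref{eq-omega}.
\end{proof}

\section{The weight of a normal set}\label{sect-weight}

A nonempty open set $V\Subset\Om$ is \emph{normal over} the ball $D$ if it is a
union of components of $f^{-1}(D)$. The mapping $f:V\to D$ is then proper. If
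$f$ is light, or if $x$ is isolated in its fibre, then $x$ has arbitrarily small
connected normal neighbourhoods.

\begin{prop}\label{prop-weight}
If $V$ is normal over $D$, then there is a constant $w(V)>0$ such that
\[
   f_*\bigl(\mu^*[u\circ f]|_V\bigr)=w(V)\mu[u]
   \quad\text{whenever }O\subset D\text{ and }u\in\Sp(O).
\]
In particular, $\mu_y(V)=w(V)$ for all $y\in D$, and $f(V)=D$.
\end{prop}

Two pole functions at the same point are comparable, but we do not know that
their ratio has a limit there. We get around this by means of a Harnack
inequality for the following objects.

\begin{deff}\label{def-flux}
A \emph{flux} on an open set $W$ is a rule $\nu$ which assigns a Radon measure
$\nu[u]\ge0$ on $O$ to each open $O\subset W$ and $u\in\Sp(O)$, so that
\begin{enumerate}
\item[(i)] $\nu$ commutes with restrictions and vanishes on harmonic functions,
\item[(ii)] $\nu[tu+s]=t^{p-1}\nu[u]$ for $t>0$ and $s\in\R$,
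\item[(iii)] $\nu[u](K)=\nu[v](K)$ if $u=v$ outside a compact set $K\subset O$.
\end{enumerate}
For $E\subset W$, let $m^-(E)$ and $m^+(E)$ be the infimum and the supremum of
$\nu[u](\{y\})$ over all $y\in E$ and all pole functions $u$ at $y$ of mass $1$.
\end{deff}

\begin{lem}\label{lem-flux}
There is $R>1$, depending only on $n$, $p$ and $\Lambda$, such that
$m^+(B)\lesssim m^-(B)<\infty$ for every flux on $RB$.
\end{lem}

\begin{proof}
We use the following observation. Let $K$ be a compact subset of a ball $B'$.
Assume that $u\ge v$ near $K$, that $u\le v$ near $\partial B'$, and that $u$,
$v$ and $\min\{u,v\}$ belong to $\Sp$ near $\overline{B'}$. Then
\begin{equation}\label{eq-compare}
   \nu[v](K)=\nu[\min\{u,v\}](K)\le\nu[\min\{u,v\}](B')=\nu[u](B').
\end{equation}
Below, $C$ is a sufficiently large constant depending on $n$, $p$ and $\Lambda$.

First let $u_1$ and $u_2$ be pole functions of mass $1$ at the same point $y$.
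Let $K=\{y\}$ and let $B'$ be a small ball centred at $y$. If $p<n$, take
$u=Cu_1$ and $v=u_2+s$ with $s$ large. If $p>n$, arrange that $u_1(y)=u_2(y)=0$,
and take $u=Cu_1+s$ and $v=u_2$ with $s>0$ small. By Lemma~\ref{lem-pole},
\eqref{eq-compare} applies in both cases and gives
$\nu[u_2](\{y\})\lesssim\nu[u_1](\{y\})$.

It remains to show that $\nu[G_{y'}](\{y'\})\lesssim\nu[G_y](\{y\})$ for
$y,y'\in B$. Let $r$ be the radius of $B$ and $B'=\frac12RB$.

If $p>n$, take $K=\{y'\}$, $v=G_{y'}$ and $u=C(G_y+C'r^\ga)$. By \eqref{eq-G} we
can choose $C'$ so that $u(y')>0=v(y')$, and then $R$ and $C$ so that $u<v$ on
$\partial B'$.

If $p<n$, take $K=\{G_{y'}\ge r^\ga\}$ and $v=\min\{G_{y'},r^\ga\}$. Then
$\nu[v](K)=\nu[G_{y'}](\{y'\})$ by (iii). By \eqref{eq-G}, there is $c\simeq1$
such that $G_y\ge2cr^\ga$ on $K$. For large $R$ we have $K\subset B'$ and
$G_y<cr^\ga$ on $\partial B'$. So $u=2c^{-1}(G_y-cr^\ga)$ satisfies $u>v$ on $K$
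and $u<0<v$ on $\partial B'$.

In both cases \eqref{eq-compare} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-weight}]
\emph{Step} 1. \emph{A continuous weight.}
Both $\mu$ and $\nu[u]:=f_*(\mu^*[u\circ f]|_V)$ are fluxes on $D$, by
\eqref{eq-mass} and the properness of $f|_V$. Let $m^\pm$ refer to $\nu$. For
every ball $O\Subset D$ and $u\in\Sp(O)$,
\begin{equation}\label{eq-sandwich}
   m^-(O)\mu[u]\le\nu[u]\le m^+(O)\mu[u].
\end{equation}
Indeed, near a pole this is the definition of $m^\pm$, so it holds whenever
$\mu[u]$ has finite support. Near a point of continuity it then follows from
Lemmas~\ref{lem-approx} and~\ref{lem-pullback} and Theorem~\ref{thm-conv}.

If $RB\Subset D$, then \eqref{eq-sandwich} shows that $\nu-m^-(RB)\mu$ and
$m^+(RB)\mu-\nu$ are fluxes on $RB$. We apply Lemma~\ref{lem-flux} to both and
add the results, as in Moser's proof~\cite{Mo} of H\"older continuity. This
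gives
\[
   m^+(B)-m^-(B)\le\theta\bigl(m^+(RB)-m^-(RB)\bigr),
\]
with $\theta<1$ independent of $B$. Hence $m^\pm(B(y,r))$ have a common limit
$w(y)$ as $r\to0$, and $w$ is continuous. By \eqref{eq-sandwich},
$\nu[u]=w\mu[u]$.

\emph{Step} 2. \emph{The weight is constant.}
Let $D'\Subset D$ be a ball. Let $\M$ be the set of bounded measurable functions
whose positive and negative parts have disjoint compact supports in $D'$. It is
dense in $L^{p'}(D')$. For $g\in\M$, the solution $u_g\in W^{1,p}_0(D)$ is
continuous, and is super- or subharmonic near each point. Step~1, applied
locally to $u_g$ or $-u_g$, gives
\begin{equation}\label{eq-wg}
   f_*\bigl(\mu^*[u_g\circ f]|_V\bigr)=wg\,dy.
\end{equation}
Choose $\chi\in C_c^\infty(V)$ with $\chi=1$ near $V\cap f^{-1}(\overline{D'})$.
Then $f(\supp\nabla\chi)$ is a compact subset of
$O:=D\setminus\overline{D'}$, where $u_g$ is harmonic. The Caccioppoli
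inequality for $u_g\circ f$ and the local boundedness estimate for $u_g$ show
that
\begin{equation}\label{eq-dual}
   \biggl|\int_{D'}wg\,dy\biggr|
   =\biggl|\int_V\A^*(x,\nabla(u_g\circ f))\cdot\nabla\chi\,dx\biggr|
   \le C\|u_g\|_{L^p(O)}^{p-1}\le C\|g\|_{W^{-1,p'}(D)},
\end{equation}
with $C$ independent of $g$. By the Hahn--Banach theorem, $w$ agrees in $D'$
with a function in $W^{1,p}_0(D)$.

Let $\phi$ be Lipschitz with compact support in $D'$, and put
$\sigma=-\Div\A(y,\nabla\phi)$, so that $u_\sigma=\phi$. Choose $g_j\in\M$ with
$g_j\to\sigma$ in $W^{-1,p'}(D)$. Then $u_{g_j}\to0$ in $L^p(O)$, and the first
inequality in \eqref{eq-dual} yields
\[
   \int_{D'}\A(y,\nabla\phi)\cdot\nabla w\,dy=0.
\]
By Lemma~\ref{lem-null}, $\A(y,\xi)\cdot\nabla w(y)=0$ for a.e.\ $y$ and all
$\xi$. Taking $\xi=\nabla w(y)$ shows that $w$ is constant.

\emph{Step} 3. \emph{The weight is positive.}
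Let $y\in f(V)$. If $w=0$, then $G_y\circ f$ is $\A^*$-harmonic in $V$. This is
impossible for $p<n$, since it takes the value $\infty$. For $p>n$ it attains
its maximum, so $f\equiv y$ in a component of $V$. But the boundary of that
component is mapped into $\partial D$, a contradiction.
\end{proof}

\section{Discreteness when $p>n$}\label{sect-discrete}

\emph{Throughout this section $p>n$, so that $f$ is locally Lipschitz.}

\begin{prop}\label{prop-discrete}
Every point of $\Om$ is isolated in its fibre.
\end{prop}

Let $\Om_+=\{\om>0\}$, which is a Borel set by \eqref{eq-omega}. By
\eqref{eq-stretch}, each $x\in\Om_+$ is isolated in its fibre. It thus has a
connected normal neighbourhood $V$ with $w(V)=\om(x)$, and $\om\le\om(x)$ in
$V$. In particular, $\om$ is a Borel function.

Let $N$ be the set where $f$ is differentiable and $Df\ne0$. Define
\[
   h=\om\sgn J_f\quad\text{in }N,\qquad h=0\quad\text{in }\Om\setminus N.
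\]
Lemma~\ref{lem-omega} shows that $N\subset\Om_+$ and that
\begin{equation}\label{eq-h}
   |h|\simeq|Df|^{p-n}\quad\text{and}\quad hJ_f\simeq|Df|^p\quad\text{a.e.}
\end{equation}
Let $V$ be normal over $D$. By the area formula, $V\cap f^{-1}(y)$ is finite for
a.e.\ $y\in D$. The sum of $\om$ over this set is then $\mu_y(V)=w(V)$. Another
use of the area formula gives, for bounded $n$-forms $\beta$ on $D$,
\begin{equation}\label{eq-transfer}
   \int_Vh\,f^*\beta=w(V)\int_D\beta,
   \qquad\text{and thus}\qquad
   \int_V|Df|^p\,dx\simeq w(V)|D|.
\end{equation}

At this stage the fibres may still contain continua. The following estimate for
their thickenings is a form of Kruglikov's capacity inequality~\cite{Kr}.

\begin{lem}\label{lem-tube}
Let $V^*$ be normal over $B(y,2\eps)$, and let $V\subset V^*$ be a component of
$f^{-1}(B(y,\eps))$. Then
\[
   \diam V\int_{V^*}|Df|^{p-n+1}\,dx\lesssim\eps\,w(V^*)\,|V^*\cap N|.
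\]
\end{lem}

\begin{proof}
Put $A=V^*\cap N$ and $m=n-1$. Let $\phi=2-|f-y|/\eps$ in $V^*$ and $\phi=0$
elsewhere. This is a Lipschitz function with $\phi\ge1$ in $V$ and
$|\nabla\phi|\le\eps^{-1}|Df|\chi_A$ a.e. After a rotation, the hyperplanes
$H_t=\{x_1=t\}$ meet $V$ for all $t$ in an interval of length $\diam V$. Let
$s(t)$ be the $m$-dimensional measure of $A\cap H_t$, and put
$e(t)=\int_{H_t}|\nabla\phi|^p$.

In $H_t$, $\phi$ is bounded by a constant times the Riesz potential of order one
of $|\nabla\phi|$. Since $p>m$, H\"older's inequality and rearrangement give
$1\lesssim s(t)^{1/m-1/p}e(t)^{1/p}$ for a.e.\ $t$ in the interval. Raising this
to the power $m$ and integrating, we get
\[
   \diam V\lesssim\eps^{-m}|A|^{1-m/p}\biggl(\int_A|Df|^p\,dx\biggr)^{m/p}.
\]
Also $\int_A|Df|^{p-m}\,dx\le|A|^{m/p}\bigl(\int_A|Df|^p\,dx\bigr)^{1-m/p}$.
Multiply the two inequalities and use \eqref{eq-transfer}.
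\end{proof}

The proof of the next lemma is modelled on the commutator argument of
DiPerna--Lions~\cite{DL}. An error term is shown to be bounded in general and to
vanish at Lebesgue points.

\begin{lem}\label{lem-const}
The function $h$ is a.e.\ constant in every connected normal set.
\end{lem}

\begin{proof}
Let $0\le k\le n-1$ and let $U$ be normal over $D$. For a smooth $k$-form
$\alpha$ on $\R^n$ and a smooth $(n-1-k)$-form $\psi$ with compact support in
$D$, put
\[
   E_U(\alpha,\psi)
   =\int_Uh\,\bigl(d\alpha\wedge f^*\psi+(-1)^k\alpha\wedge f^*d\psi\bigr).
\]
We show by induction on $k$ that $E_U(\alpha,\psi)=0$ for all $U$, $\alpha$ and
$\psi$. This suffices. Indeed, for $k=n-1$ we can take $\alpha$ with compact
support in $U$ and $\psi=1$ near $f(\supp\alpha)$, and obtain
$\int_Uh\,d\alpha=0$.

Fix $k$ and, if $k\ge1$, assume that the claim holds for $k-1$. Then for every
normal set $V$,
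\begin{equation}\label{eq-const-forms}
   E_V(\alpha_0,\psi)=0\quad\text{if $\alpha_0$ has constant coefficients}.
\end{equation}
For $k=0$ this follows from \eqref{eq-transfer} with $\beta=d\psi$. For $k\ge1$
we have $\alpha_0=d\alpha'$ and $E_V(\alpha_0,\psi)=\pm E_V(\alpha',d\psi)=0$.

Now fix $U$, $\alpha$ and $\psi$. The constants $C$ may depend on these, but not
on the small parameter $\eps>0$. Use a partition of unity to write
$\psi=\sum_i\psi_i$, where $\psi_i$ has compact support in $D_i=B(y_i,\eps)$,
\[
   |\psi_i|\le C,\qquad|d\psi_i|\le C/\eps,
\]
and the balls $2D_i\subset D$ have bounded overlap. Then
\[
   E_U(\alpha,\psi)=\sum_i\sum_{V^*}E_{V^*}(\alpha,\psi_i),
\]
where $V^*$ runs through the components of $U\cap f^{-1}(2D_i)$.

We split each $E_{V^*}(\alpha,\psi_i)$ further, according to the components
$V\subset V^*$ of $f^{-1}(D_i)$. By \eqref{eq-const-forms}, in each $V$ we may
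subtract from $\alpha$ its value at a point of $V$. Since $|Df|\le C$ in $U$ and
$n-k\ge1$, \eqref{eq-h} gives
\[
   |E_V(\alpha,\psi_i)|
   \le C|V\cap N|+\frac{C\diam V}{\eps}\int_V|Df|^{p-n+1}\,dx.
\]
Summing over $V$, and using Lemma~\ref{lem-tube} and $w(V^*)\le w(U)$, we find
that
\[
   |E_{V^*}(\alpha,\psi_i)|\le C|V^*\cap N|.
\]
Consequently, the functions
\[
   e_\eps=\sum_i\sum_{V^*}\frac{|E_{V^*}(\alpha,\psi_i)|}{|V^*\cap N|}\,
   \chi_{V^*\cap N}
\]
are uniformly bounded, and $|E_U(\alpha,\psi)|\le\int_{U\cap N}e_\eps\,dx$. By
dominated convergence, it is enough to show that $e_\eps(x)\to0$ as $\eps\to0$,
whenever $x\in U\cap N$ is a Lebesgue point of $h$.

From here on, the constants may also depend on $x$. There are boundedly many
pairs $(i,V^*)$ with $x\in V^*$. For each of them, $V^*$ is connected and
$f(V^*)\subset B(f(x),4\eps)$. So \eqref{eq-stretch} shows that
$V^*\subset B(x,C\eps)$ for small $\eps$. Moreover $w(V^*)\ge\om(x)>0$, and
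hence $|V^*\cap N|\ge\eps^n/C$ by \eqref{eq-transfer}.

Let $\tilde\alpha=\alpha-\alpha(x)$. The form $\tilde\alpha\wedge f^*\psi_i$ has
compact support in $V^*$. Its weak exterior derivative is bounded by $C$ and has
integral zero over $V^*$. Therefore, by \eqref{eq-const-forms},
\[
   |E_{V^*}(\alpha,\psi_i)|
   =\biggl|\int_{V^*}(h-h(x))\,d(\tilde\alpha\wedge f^*\psi_i)\biggr|
   \le C\int_{B(x,C\eps)}|h-h(x)|\,dz=o(\eps^n).
\]
Thus $e_\eps(x)\to0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-discrete}]
The set $\Om_+$ is nonempty, since $f$ is locally Lipschitz and nonconstant.
Every $x\in\Om_+$ has a connected normal neighbourhood $V$. By
Lemma~\ref{lem-const}, $h$ is a.e.\ equal to a constant in $V$, which is nonzero
by \eqref{eq-transfer}. The second part of \eqref{eq-omega} then shows that
$V\subset\Om_+$. So $\Om_+$ is open, and in each of its components $W$ the
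function $\om$ is a.e.\ equal to a positive constant. By \eqref{eq-omega} again,
$\overline W\cap\Om\subset\Om_+$. As $\Om$ is connected, $\Om_+=\Om$, and
\eqref{eq-stretch} holds at every point.
\end{proof}

\section{Light morphisms and Theorems~\ref{thm-main} and~\ref{thm-light}}
\label{sect-light}

For light mappings, the weights define a transfer in cohomology, much as local
degrees do for ramified coverings, cf.\ Smith~\cite{Sm}. The sheaf theory used
here can be found in Bredon~\cite{Br}.

\begin{lem}\label{lem-degree}
If $f$ is light, then there is a constant $\kappa_0\ne0$ such that
\[
   w(V)=\kappa_0\deg(f,V,D)\quad\text{whenever $V$ is normal over $D$}.
\]
\end{lem}

\begin{proof}
Let $\E^k$ be the inverse image under $f$ of the sheaf of smooth $k$-forms on
$\R^n$. Thus a section is locally given by a smooth form in the target, and no
derivatives of $f$ are involved. By the Poincar\'e lemma, $(\E^\bullet,d)$ is a
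resolution of the constant sheaf $\R$ on $\Om$.

If $V$ is normal over $D$ and $\beta$ is a smooth form with compact support in
$D$, then $\beta$ defines a section $s_{V,\beta}$ with compact support in $V$.
Since every point has arbitrarily small normal neighbourhoods, the sections of
this type with $k=0$ yield partitions of unity in $\E^0$. So the resolution is
fine, and
\[
   \Gamma_c(\E^n)/d\Gamma_c(\E^{n-1})=H^n_c(\Om;\R)\cong\R.
\]
By the cohomological definition of the degree, the class of $s_{V,\beta}$
corresponds to $\deg(f,V,D)\int\beta$ when $\beta$ is an $n$-form.

Let $s\in\Gamma_c(\E^k)$ and $y\in\R^n$. On the fibre $f^{-1}(y)$, $x\mapsto s_x$
is a locally constant function with compact support, whose values are germs of
$k$-forms at $y$. Define
\[
   (\tau s)_y=\int s_x\,d\mu_y(x).
\]
Let $D$ be a small ball centred at $y$. By lightness and compactness, the
components of $f^{-1}(D)$ which meet $\supp s$ are uniformly small. So each of
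them is normal, and on each of them $s$ is given by a single form on $D$. Only
finitely many of them, say $V_1,\dots,V_l$ with forms $\beta_1,\dots,\beta_l$,
meet $\supp s\cap f^{-1}(\frac12\overline D)$. By
Proposition~\ref{prop-weight},
\[
   \tau s=\sum_{i=1}^lw(V_i)\beta_i\quad\text{in }\tfrac12D.
\]
Hence $\tau s$ is a smooth form with compact support, and $d\tau s=\tau ds$.
Consequently, $s\mapsto\int\tau s$ is a linear functional on
$H^n_c(\Om;\R)\cong\R$, i.e.\ multiplication by some $\kappa_0$. Applying it to
$s_{V,\beta}$ gives the formula. Finally, $\kappa_0\ne0$ since $w(V)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-light}]
The implication (b)$\Rightarrow$(a) is the result of
Martio--V\"ais\"al\"a~\cite{MV} recalled in Example~\ref{ex-intro}\,(a).

Assume (a), and let $\kappa=|\kappa_0|$, with $\kappa_0$ from
Lemma~\ref{lem-degree}. Every normal set has weight at least $\kappa$. Distinct
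points of a fibre have disjoint normal neighbourhoods, so a normal set $V$
contains at most $w(V)/\kappa$ points of each fibre. Thus $f$ is discrete. It is
open by Proposition~\ref{prop-weight}.

Each $x\in\Om$ has a normal neighbourhood $V$ containing no other point of its
fibre. Then
\[
   \kappa\le\om(z)\le w(V)=\om(x)\quad\text{for all }z\in V.
\]
By \eqref{eq-stretch}, the pointwise Lipschitz constant of $f$ is locally
bounded, and so $f$ is locally Lipschitz.

Let $x$ be a point of differentiability, and let $V$ be as above and normal over
$D$. By \eqref{eq-stretch}, $Df(x)$ is invertible. Hence
$\deg(f,V,D)=\sgn J_f(x)$ and $\om(x)=\kappa_0\sgn J_f(x)$. It follows that
$J_f(x)$ has the sign of $\kappa_0$, that $\om(x)=\kappa$, and that
\[
   |Df(x)\xi|\simeq\kappa^{1/(p-n)}|\xi|.
\]
This proves that $\kappa^{1/(n-p)}f$ is $L$-BLD with $L\simeq1$.

It remains to identify $\A^*$. With $x$ and $V$ as in the last paragraph, we
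have $w(V)=\kappa$. So $f:V\to D$ is a homeomorphism, and it is locally
bi-Lipschitz by \eqref{eq-stretch}. Define an operator of $p$-Laplace type on
$D$ by
\[
   \B(f(z),\xi)=|J_f(z)|^{-1}Df(z)\A^*(z,Df(z)^T\xi),\qquad z\in V.
\]
After a change of variables, \eqref{eq-wg} says that
$-\Div\B(y,\nabla u_g)=\kappa g$ for all $g\in\M$. Let $\phi$ and $g_j$ be as in
Step~2 of the proof of Proposition~\ref{prop-weight}. The continuity of the
solution operators for both $\A$ and $\B$ shows that
\[
   \Div\B(y,\nabla\phi)=\kappa\Div\A(y,\nabla\phi).
\]
We can thus apply Lemma~\ref{lem-null} to
$F(y,\xi)=(\B-\kappa\A)(y,\xi)\cdot\nabla\zeta(y)$, for any
$\zeta\in C_c^\infty(D')$. This gives $\B=\kappa\A$ in $D'$, and hence in $D$.
In other words, $\A^*=\kappa f^\#\A$ a.e.\ in $V$. Countably many such sets $V$
cover almost all of $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
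The assumptions on $p$ imply that $p\ne2$. As (b)$\Rightarrow$(a) is known, it
suffices by Theorem~\ref{thm-light} to show that nonconstant harmonic morphisms
are light. For $p>n$ this follows from Proposition~\ref{prop-discrete}. For
$n-1<p<n$, the fibres have Hausdorff dimension at most $n-p<1$ by
Lemma~\ref{lem-pullback}, and are therefore totally disconnected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-unique}]
Extend $\A_1$ by $|\xi|^{p-2}\xi$ outside $\Om$. The identity is then a light
$(\A_2,\A_1)$-harmonic morphism, and Theorem~\ref{thm-light} applies.
\end{proof}

\section{The exceptional exponent $p=2$}\label{sect-example}

When $p=2$, Step~1 in the proof of Proposition~\ref{prop-weight} still produces
a continuous weight, but it need not be constant. The reason is that a
skew-symmetric part of the operator can compensate for its gradient.

\begin{example}\label{ex-p=2}
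Let $n=3$, $p=2$ and $\A(y,\xi)=\xi$. In the cone $\Om=\{y:y_3>\frac12|y|\}$,
the harmonic function $w(y)=y_3/|y|^3$ satisfies $w\simeq|y|^{-2}$ and
$|y|\,|\nabla w|\lesssim w$. Put
\[
   \B(y,\xi)=w\xi+(\nabla w\cdot\xi)y-(y\cdot\xi)\nabla w.
\]
Then $\B(y,\xi)\cdot\xi=w|\xi|^2$ and $|\B(y,\xi)|\lesssim w|\xi|$. Since
$\Delta w=0$ and $\nabla w$ is homogeneous of degree $-3$, a direct calculation
gives
\[
   \Div\B(y,\nabla u)=w\Delta u.
\]
Thus, in any ball $B\Subset\Om$, the operator $\B$ is of $2$-Laplace type and
has the same solutions as the Laplacian, without being a multiple of it. So
Corollary~\ref{cor-unique} fails for $p=2$.

The inversion $f(x)=x/|x|^2$ maps $\Om$ onto itself, and $Df(x)$ is $|x|^{-2}$
times an orthogonal matrix. Since $w(f(x))\simeq|x|^2$, the pullback
$\A^*:=f^\#\B$ is an operator of $2$-Laplace type in all of $\Om$. Hence $f$ is
a homeomorphic $(\A^*,\A)$-harmonic morphism. It is not BLD, because $|Df|$ is
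unbounded, and so Theorem~\ref{thm-light} also fails for $p=2$.
\end{example}

\end{document}
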